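\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}_+}
\newcommand{\Hm}{\mathbb{H}_-}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Bergman polynomials on an arbitrary archipelago]{Bergman polynomials on an arbitrary archipelago: growth and strong asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
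We study the orthonormal polynomials $P_n=\lambda_nz^n+\cdots$ for the area measure on finitely many Jordan domains with disjoint closures. With no assumption on the boundary, we prove a sharp lower bound for $\lambda_n$, a necessary and sufficient condition for $\lambda_n\asymp\sqrt n\,\mathrm{cap}^{-n}$, and a necessary and sufficient condition for strong asymptotics of Widom type. The two-sided estimate holds on every union of quasidisks. The strong asymptotics hold for rectifiable quasicircles and for all piecewise analytic curves, cusps included. They fail for the von Koch snowflake, and on a domain with rectifiable boundary even the two-sided estimate can fail.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{archipelago} is a union $G=\bigcup_{j=1}^NG_j$, $N\ge1$, of bounded Jordan domains with disjoint closures. Its Bergman polynomials
\[
P_n(z)=\lambda_nz^n+\cdots,\qquad\lambda_n>0,
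\]
are orthonormal with respect to the area measure $dA$ on $G$. Let $c$ be the logarithmic capacity of $\Gamma=\partial G$. The growth of $P_n$ is governed by the numbers
\[
W_n:=\frac{\pi}{n+1}\,\lambda_n^2\,c^{2n+2},
\]
which all equal $1$ for a disk.

For a single island, $W_n\to1$ was proved by Carleman \cite{Ca} for analytic curves, by Suetin \cite{Su} for smooth curves, and by Stylianopoulos \cite{St} for piecewise analytic curves without cusps. The most general results we know of rest on the Grunsky matrix; see Beckermann and Stylianopoulos \cite{BS}. The Grunsky inequality gives $W_n\ge1$. If $\Gamma$ is a quasicircle, then $W_n$ is bounded, and $W_n\to1$ exactly when the columns of that matrix tend to zero in norm. More recent work, also for one island, treats weights on smooth domains \cite{Hu} and the products $W_0\cdots W_{n-1}$ \cite{JV}.

For several islands, Gustafsson, Putinar, Saff and Stylianopoulos \cite[Thm~4.1]{GPSS} proved that $W_n$ is bounded above if $\Gamma$ is $C^{2+\alpha}$-smooth, and bounded away from zero if $\Gamma$ is analytic. They found the limit points of $W_n$ for symmetric lemniscates. The effect of adding lakes was studied in \cite{SSST}. To our knowledge, no analogue of Widom's strong asymptotics for arc length \cite{Wi} has been proved for a general archipelago, even one with analytic boundary.

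The following results hold for \emph{every} archipelago. In them, $\nu_n\ge1$ is an almost periodic sequence defined by Widom's extremal problem.
\begin{itemize}
\item[(i)] $W_n\ge\nu_n$ for all $n$ (Theorem~\ref{th:lower}).
\item[(ii)] $W_n$ is bounded if and only if $G$ carries probability densities with energy within $O(1/n)$ of the equilibrium energy and entropy at most $\log n+O(1)$ (Theorem~\ref{th:growth}).
\item[(iii)] $W_n/\nu_n\to1$ if and only if $G$ is flat in the mean and satisfies a uniform version of the entropy condition. Strong asymptotics for $P_n$ outside $\overline G$ then follow (Theorem~\ref{th:strong}).
\end{itemize}
The geometric consequences of (iii) for cusps and for rectifiable quasicircles appear to be new even when $N=1$. We obtain no rates of convergence, and no asymptotics on $\Gamma$ itself.

Several ideas are adapted from elsewhere. The use of the Cauchy transform in (i) goes back to Ahlfors and Beurling \cite{AB}. The functional in (ii) is the one that defines the thermal equilibrium measure \cite{AS}. Inequality \eqref{eq:exchange} is a logarithmic relative of the Lieb--Oxford inequality \cite{LO}, and the truncation in Lemma~\ref{lem:key} is in the spirit of \cite{AT}. Averaging blow-ups to get a stationary limit is a device used in \cite{SS}.

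Sections~\ref{s:basic} and~\ref{s:prelim} contain notation and auxiliary facts. The main results are stated in Sections~\ref{s:growth} and~\ref{s:strong}, and are applied to concrete geometries in Section~\ref{s:cases}. All proofs are collected in Section~\ref{s:proofs}.

\section{Basic concepts}\label{s:basic}

\subsection{Notation}
We write $|E|$ for area, $D(z,r)$ for an open disk, $D_R=D(0,R)$, and $\mathbb H_\pm=\{\pm\Re\zeta>0\}$. Constants $C$ depend only on $G$ and on the parameters shown as subscripts. We use freely the theorems of Koebe and of F.~and M.~Riesz, the area theorem, and Beurling's projection theorem; see \cite{GM,Po}.

\subsection{The Green function and its level curves}
Let $g$ be the Green function of $\Omega=\overline\C\setminus\overline G$ with pole at infinity, extended by zero to $\overline G$. Let $\Phi=\exp(g+ig^*)=z/c+O(1)$, and $V=-\log c$. For $t>0$ put
\[
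L_t=\{g=t\},\qquad\Omega_t=\{g>t\},\qquad d\omega_t=\tfrac1{2\pi}|\nabla g|\,|dz|\ \text{ on }L_t,
\]
and let $\omega_0$ be the equilibrium measure of $\Gamma$. The logarithmic potential of $\omega_t$ is $V-\max\{g,t\}$. Since $\omega_t$ is the harmonic measure of $\Omega_t$ at infinity, for $u$ subharmonic in $\Omega$
\begin{equation}\label{eq:mono}
t\mapsto\int u\,d\omega_t\ \text{ is nonincreasing and at least }u(\infty).
\end{equation}
We set $d(z)=\dist(z,\overline G)$ and $d_n(z)=\dist(z,L_{1/n})$.

Let $b_j=\omega_0(\partial G_j)$. Fix $t_0<\pi\min b_j$ so small that $\{0<g<2t_0\}$ consists of $N$ rings free of critical points. On the $j$th ring, $\log\Phi$ has an inverse $\Psi$. It is defined in the strip $0<\Re s<2t_0$, has period $2\pi ib_j$, and is injective modulo this period. We let $x$ range over the disjoint union of the circles $\mathbb R/2\pi b_j\mathbb Z$. This union carries the probability measure $\bP=dx/2\pi$, with expectation $\bE$, and $\omega_t$ is the law of $\Psi(t+ix)$. By the theorems of Koebe and Harnack,
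\begin{equation}\label{eq:koebe}
\tfrac14\,t|\Psi'(t+ix)|\le d(\Psi(t+ix))\le2t|\Psi'(t+ix)|,\qquad0<t<t_0.
\end{equation}

\subsection{Energy and entropy}
A \emph{density} is a bounded function $\mu\ge0$ on $G$ with integral $1$. We identify it with the measure $\mu\,dA$. With $I$ denoting logarithmic energy, put
\[
\cE(\mu)=I(\mu)-V,\qquad\Ent(\mu)=\int\log\mu\,d\mu,\qquad\cD(\varphi)=\int_\C|\nabla\varphi|^2dA.
\]
Then $I(\mu-\omega_t)=\cE(\mu)+t$ for $t\ge0$. In particular $\cE(\mu)\ge0$. Green's formula and the Cauchy--Schwarz inequality give, for $\varphi$ Lipschitz on the sphere,
\begin{equation}\label{eq:CS}
\Big|\int\varphi\,d(\mu-\omega_t)\Big|^2\le\frac1{2\pi}\,\cD(\varphi)\,(\cE(\mu)+t).
\end{equation}
We shall use the two functionals
\[
\cF_n(\mu)=n\cE(\mu)+\Ent(\mu)-\log n,\qquad
\cF^+_n(\mu)=n\cE(\mu)+\int\log^+(nd_n^2\mu)\,d\mu.
\]

\subsection{Widom's extremal problem}
Consider multi-valued analytic functions $F$ in $\Omega$ with $|F|$ single-valued, each with a chosen branch at infinity. The multipliers of $F$ around the islands form its \emph{character} $\chi$, a point of an $(N-1)$-dimensional torus. Put $\|F\|^2=\lim_{t\to0}\int|F|^2d\omega_t$ and
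\[
\nu(\chi)=\inf\{\|F\|^2:\ F\text{ has character }\chi,\ F(\infty)=1\}\ge1.
\]
For $0<t<t_0$, let $\nu^t$ be the same function for $\Omega_t$. Let $\alpha$ be the character of $\Phi$, and set
\[
\nu_n:=\nu(\alpha^{n+1}).
\]
Finally, let $B$ be the Blaschke product of the $N-1$ critical points $c_k$ of $g$. Thus $\log|B|=-\sum_kg_\Omega(\cdot,c_k)$ and $B(\infty)>0$. Its character is denoted by $\beta$. The function $\Phi'/B$ is analytic and zero-free in $\Omega$. If $N=1$, then $\nu\equiv1$ and $B\equiv1$.

\section{Preliminaries}\label{s:prelim}

The first lemma is essentially due to Widom \cite{Wi}.

\begin{lemma}\label{lem:widom}
The infimum $\nu(\chi)$ is attained by a unique function $F_\chi$. Both $\nu(\chi)$ and $F_\chi$ depend continuously on $\chi$, and $\liminf_{t\to0}\inf_\chi\nu^t(\chi)/\nu(\chi)\ge1$.
\end{lemma}

A dilation leaves $W_n$ and $\cF_n^+$ unchanged and shifts $\cF_n$ by a constant. In the next lemma and in the proofs we may therefore assume that $\{g\le1\}$ has diameter at most $1$. The function
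\[
\delta_n=\min\{1,d+d_n\}
\]
then equals $d_n$ on $G$ and $d$ on $L_{1/n}$.

\begin{lemma}\label{lem:geo}
Let $t=1/n<t_0$.
\begin{itemize}
\item[(a)] $\int_{L_t}|dz|/d(z)\le8\pi/t$. Moreover, for all $w\in\C$ and $r>0$,
\[
\omega_t\{z:\ r\le d(z)\le3r,\ |z-w|\le Rr\}\le C_Rt.
\]
\item[(b)] $\int_Gd_n^{-2}dA\le Cn$ and $\cD(\log\delta_n)\le Cn$.
\item[(c)] On $G$ we have $d_n\le C_Ld_{Ln}$ for $L\in\mathbb N$, and $d_n\ge n^{-C}$ for large $n$.
\item[(d)] Every density satisfies $|\cF_n(\mu)-\cF_n^+(\mu)|\le\frac12\cF_n^+(\mu)+C$.
\end{itemize}
\end{lemma}

\section{Growth estimates}\label{s:growth}

Here and in the next section, $G$ is an arbitrary archipelago.

\begin{theorem}\label{th:lower}
For every $n\ge0$ we have $W_n\ge\nu_n$. In particular,
\[
\lambda_n\ge\sqrt{\frac{n+1}{\pi}}\,\frac1{c^{n+1}}.
\]
\end{theorem}

The upper estimate depends on the quantity
\[
S_n:=\inf_\mu\{n\cE(\mu)+\Ent(\mu)\}-\log n,
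\]
where the infimum is over all densities. Its definition involves no polynomials.

\begin{theorem}\label{th:growth}
There is a constant $C$ such that, for all $n\ge1$,
\begin{equation}\label{eq:growth}
\log W_n\le C(1+\max\{S_n,0\}),\qquad S_n\le C+\frac2n\sum_{k=0}^{n-1}\log W_k.
\end{equation}
Consequently,
\[
\lambda_n\asymp\sqrt n\,c^{-n}\quad\text{if and only if}\quad\sup_nS_n<\infty.
\]
In that case $|P_n|/(\sqrt n\,|\Phi|^n)$ is bounded on compact subsets of $\Omega$.
\end{theorem}

Thus $1+\max_{k\le n}\log W_k$ and $1+\max_{1\le k\le n}\max\{S_k,0\}$ are always comparable, whether or not they are bounded.

\section{Strong asymptotics}\label{s:strong}

For $z\in\Omega$ near $\Gamma$, let $\Pi_z=\{w:\ g(z)+\nabla g(z)\cdot(w-z)<0\}$. This is the half-plane on which the linearization of $g$ at $z$ is negative. We introduce two conditions.

\medskip\noindent
{\bf (F)} \emph{Flatness in the mean.} For every $R>0$,
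\[
\lim_{t\to0}\int\frac{|(G\,\triangle\,\Pi_z)\cap D(z,Rd(z))|}{d(z)^2}\,d\omega_t(z)=0.
\]
{\bf (U)} \emph{Uniform entropy condition.} There are densities $\mu_n$ with $\cE(\mu_n)=O(1/n)$ and
\[
\lim_{a\to\infty}\limsup_{n\to\infty}\int\big(\log(nd_n^2\mu_n)-a\big)_+\,d\mu_n=0.
\]

By Lemma~\ref{lem:geo}(d), $S_n$ is bounded exactly when there are densities with $\cE(\mu_n)=O(1/n)$ for which the integrals of $\log^+(nd_n^2\mu_n)$ against $\mu_n$ are bounded. Condition (U) replaces boundedness by uniform integrability.

\begin{theorem}\label{th:strong}
The following statements are equivalent:
\begin{itemize}
\item[(i)] $\displaystyle\lambda_n=\sqrt{\frac{n+1}\pi}\,\frac{\sqrt{\nu_n}}{c^{n+1}}\,(1+o(1))$;
\item[(ii)] $\frac1n\sum_{k<n}\log(W_k/\nu_k)\to0$;
\item[(iii)] $G$ satisfies {\rm(F)} and {\rm(U)}.
\end{itemize}
If they hold, then with $\chi_n=\beta\alpha^{-n-1}$,
\begin{equation}\label{eq:strong}
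P_n(z)=\sqrt{\frac{n+1}\pi}\,\frac{\Phi(z)^n\Phi'(z)}{B(z)}\left(\frac{F_{\chi_n}(z)}{\sqrt{\nu(\chi_n)}}+o(1)\right),
\end{equation}
locally uniformly in $\Omega$.
\end{theorem}

For $N=1$, \eqref{eq:strong} is Carleman's formula, and (iii) describes exactly the Jordan domains for which it holds. For any $N$, the characters $\alpha^{n+1}$ tend to the identity along a subsequence. Hence $\liminf W_n=1$ under (iii), and the constant in Theorem~\ref{th:lower} is best possible for each such $G$.

\section{Case studies}\label{s:cases}

Suppose that for some nonempty finite set $Z\subset\Gamma$ and some $q\ge0$,
\begin{equation}\label{eq:thick}
|G\cap D(\xi,r)|\ge C^{-1}r^2\,(r+\dist(\xi,Z))^q,\qquad\xi\in\Gamma,\ 0<r<1.
\end{equation}
This holds with $q=0$ if the islands are John domains, in particular quasidisks. It also holds if $\Gamma$ is piecewise analytic, because two analytic arcs forming a cusp have contact of finite order.

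\begin{proposition}\label{pro:suff}
Condition \eqref{eq:thick} implies {\rm(U)}. If $\Gamma$ is rectifiable, then {\rm(F)} holds.
\end{proposition}

\begin{corollary}
If the islands are John domains, then $\lambda_n\asymp\sqrt n\,c^{-n}$. If each $\partial G_j$ is a rectifiable quasicircle or is piecewise analytic, with or without cusps, then Theorem~\ref{th:strong}{\rm(i)} and \eqref{eq:strong} hold.
\end{corollary}

\begin{example}
For $G=\{|z^m-1|<r^m\}$ with $0<r<1$, the sequence $\nu_n$ has period $m$. The limits found in \cite[Prop.~7.1]{GPSS} are therefore the values of $\sqrt{\nu_n}$. By Theorem~\ref{th:lower} they are lower bounds for $\sqrt{W_n}$ in every degree, in agreement with \cite[Table~1]{GPSS}.
\end{example}

\begin{example}
The von Koch snowflake is a quasidisk, so (U) holds and $W_n$ is bounded. By self-similarity, for $z$ near $\Gamma$ the disk $D(z,2d(z))$ contains a disk of radius at least $d(z)/C$ in which $G$ is a similar copy of $G\cap D_*$. Here $D_*$ is a fixed disk centered on $\Gamma$. The set $G\cap D_*$ is at positive $L^1$-distance from the traces of half-planes on $D_*$. Hence (F) fails, and $W_n\not\to1$.
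\end{example}

The next result shows that (F) does not imply (U), and that rectifiability does not suffice for the upper bound.

\begin{proposition}\label{pro:cusp}
Let $G=\{x+iy:\ 0<x<1,\ |y|<e^{-1/x^2}\}$. Then $\log W_n\ge n^{1/4}/C$ for infinitely many $n$.
\end{proposition}

\section{Proofs}\label{s:proofs}

\subsection{The preliminary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:widom}]
Let $u$ be a real linear combination of the harmonic measures of the curves $\partial G_j$, with $u(\infty)=0$. The functions $\exp(u+iu^*)$ realize every character, and $u$ can be taken uniformly small if the character is near the identity. Multiplying by them shows that $\nu$ is finite and continuous.

Next let $t_k\ge0$ tend to zero, and let $H_k$ be functions on $\Omega_{t_k}$ with $H_k(\infty)=1$, bounded norms, and characters $\chi_k\to\chi$. They form a normal family. By \eqref{eq:mono}, every limit has character $\chi$, and its norm is at most the lower limit of the norms along the subsequence. This proves the existence of a minimizer and the assertion on $\nu^t$. Uniqueness follows from the parallelogram law. The same normal family argument then gives the continuity of $F_\chi$.
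\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:geo}]
(a) The first bound follows from \eqref{eq:koebe}. For the second, cover the part of $L_t$ in question by $C_R$ disks $D(z_i,r/4)$ centered in it. By Harnack's inequality, $g\le3t$ in $D(z_i,r/2)$. The function $\max\{g,t\}$ has Riesz measure $\omega_t$, so Jensen's formula gives $\omega_t(D(z_i,r/4))\le2t/\log2$.

(b) Let $r=\delta_n(z)<1$. The components of $L_t$ have diameters bounded below, so $L_t\cap D(z,2r)$ has length at least $r/C$. On this set $d\le3r$. Hence
\[
\delta_n(z)^{-2}\le C\int_{L_t}\frac{|dw|}{(|z-w|+d(w))^3}.
\]
Integrating in $z$ and using (a), we get $\int_{\{\delta_n<1\}}\delta_n^{-2}dA\le Cn$. Both bounds follow, because $\delta_n$ is $2$-Lipschitz.

(c) Let $z\in G$, and let $w=\Psi(t/2+ix)$ be a nearest point of $L_{t/2}$. The distortion theorem and \eqref{eq:koebe} give $|\Psi(t+ix)-w|\le Cd(w)\le C|z-w|$. Thus $d_n\le Cd_{2n}$ on $G$. Now iterate, noting that $d_n$ decreases with $n$ on $G$.

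(d) As the mean of a periodic harmonic function, $\bE\log|\Psi'(t+ix)|$ is affine in $t$, hence bounded. By \eqref{eq:koebe}, $\int\log(n\delta_n)\,d\omega_t=O(1)$. Then \eqref{eq:CS} and (b) give
\[
\Big|\int\log(nd_n)\,d\mu\Big|\le C\big(1+\sqrt{n\cE(\mu)}\big).
\]
Also $\int\log^-(nd_n^2\mu)\,d\mu\le\int_G(nd_n^2)^{-1}dA\le C$. It remains to observe that
\[
\Ent(\mu)-\log n=\int\log(nd_n^2\mu)\,d\mu-2\int\log(nd_n)\,d\mu.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}
Let
\[
h_n(z)=\int_G\frac{\overline{P_n(w)}}{z-w}\,dA(w),\qquad M_n(t)=\int|h_n|^2d\omega_t.
\]
By orthogonality, $h_n=\lambda_n^{-1}z^{-n-1}+\cdots$ at infinity. So $H=\lambda_nc^{n+1}h_n\Phi^{n+1}$ is analytic in $\Omega$, has character $\alpha^{n+1}$, and satisfies $H(\infty)=1$. Moreover,
\begin{equation}\label{eq:M}
M_n(t)=\frac{\pi e^{-2(n+1)t}}{(n+1)W_n}\int|H|^2d\omega_t.
\end{equation}
By \eqref{eq:mono}, it follows that for $0<t<t_0$,
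\begin{equation}\label{eq:Mprime}
-M_n'(t)\ge2(n+1)M_n(t).
\end{equation}
On the other hand, $\bar\partial h_n=\pi\overline{P_n}1_G$. The Beurling transform is an isometry of $L^2(\C)$, so $\int_\C|\partial h_n|^2dA=\pi^2$. Green's formula now gives
\[
-M_n'(t)=\frac2\pi\int_{\Omega_t}|h_n'|^2dA\le2\pi.
\]
Thus $M_n(t)\le\pi/(n+1)$. Letting $t\to0$ in \eqref{eq:M}, we obtain $\nu_n\le\|H\|^2\le W_n$.\qed

\subsection{Proof of Theorem~\ref{th:growth}}
The function
\[
f_n=\sqrt{\frac\pi{n+1}}\,\frac{P_nB}{\Phi^n\Phi'}
\]
is analytic in $\Omega$. It has character $\chi_n=\beta\alpha^{-n-1}$, and $f_n(\infty)=B(\infty)\sqrt{W_n}$.

\begin{lemma}\label{lem:key}
Let $m\ge n>1/t_0$ be integers, let $a\ge0$, and let $\mu$ be a density. Put $\eta=n\cE(\mu)+n/m$ and
\[
v=\log(\sqrt n\,\delta_n|P_n|)-n\max\{g,1/m\},\qquad\varphi=(v-a)_+,\qquad X=\int\varphi\,d\omega_{1/m}.
\]
Then $\log|f_n|\le v+\log(8m/n)$ on $L_{1/m}$, and
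\begin{gather}
\cD(\varphi)\le Cn(1+X),\label{eq:key1}\\
X\le e^{-a}+\int\big(\log(nd_n^2\mu)-a\big)_+d\mu+C(\eta+\sqrt\eta).\label{eq:key2}
\end{gather}
\end{lemma}

\begin{proof}
On $L_{1/m}$ we have $1/|\Phi'|\le1/|\nabla g|\le4md\le4m\delta_n$, by \eqref{eq:koebe}. This gives the first assertion.

The function $\varphi$ is Lipschitz on the sphere and vanishes near the zeros of $P_n$. Away from these zeros, $v_0=v-\log\delta_n$ satisfies $\Delta v_0=-2\pi n\,\omega_{1/m}$, and it is harmonic at infinity. Therefore
\[
\cD(\varphi)=\int\nabla\varphi\cdot\nabla v\,dA=2\pi nX+\int\nabla\varphi\cdot\nabla\log\delta_n\,dA.
\]
Hence $\cD(\varphi)\le4\pi nX+\cD(\log\delta_n)$, and \eqref{eq:key1} follows from Lemma~\ref{lem:geo}(b).

By \eqref{eq:CS} and \eqref{eq:key1}, $X\le\int\varphi\,d\mu+C\sqrt{\eta(1+X)}$. Thus
\[
X\le2\int\varphi\,d\mu+C(\eta+\sqrt\eta).
\]
Where $\mu>0$ we have $2v\le\log(|P_n|^2/\mu)+\log(nd_n^2\mu)$, and so
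\[
2\varphi\le e^{-a}|P_n|^2/\mu+\big(\log(nd_n^2\mu)-a\big)_+.
\]
Integration against $\mu$ gives \eqref{eq:key2}.
\end{proof}

Take $m=n$ and $a=0$. By the lemma and Lemma~\ref{lem:geo}(d), for every density $\mu$,
\begin{equation}\label{eq:nev}
\int\log^+|f_n|\,d\omega_{1/n}\le C(1+\cF_n^+(\mu))\le C(1+\max\{\cF_n(\mu),0\}).
\end{equation}
By \eqref{eq:mono}, this proves the first inequality in \eqref{eq:growth}; the finitely many $n\le1/t_0$ only affect $C$. If $S_n$ is bounded, then \eqref{eq:nev}, subharmonicity and Harnack's inequality show that $f_n$ is locally bounded in $\Omega$. This is the last assertion of the theorem.

For the second inequality, put
\[
K(z,w)=\sum_{k<n}P_k(z)\overline{P_k(w)},\qquad\rho(z)=K(z,z),\qquad\mu_n=\rho\,1_G/n.
\]
We use the standard determinantal identities. First,
\begin{equation}\label{eq:Z}
Z_n(G):=\int_{G^n}\prod_{i<j}|z_i-z_j|^2\,dA^{\otimes n}=n!\prod_{k<n}\lambda_k^{-2}=\frac{\pi^nc^{n(n+1)}}{\prod_{k<n}W_k}.
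\end{equation}
Second, the probability density $p=Z_n(G)^{-1}\prod_{i<j}|z_i-z_j|^2$ on $G^n$ has one-point marginal $\mu_n$ and two-point intensity $\rho(z)\rho(w)-|K(z,w)|^2$. The relative entropy of $p$ with respect to $\mu_n^{\otimes n}$ is nonnegative. Hence
\begin{equation}\label{eq:gibbs}
n\Ent(\mu_n)\le\int p\log p=-n^2I(\mu_n)+\iint|K(z,w)|^2\log\frac1{|z-w|}-\log Z_n(G),
\end{equation}
where the double integral is over $G\times G$ with respect to area.

Let $\tau(z,w)=|z-w|^2\sqrt{\rho(z)\rho(w)}$. If $\tau<s$ and $\rho(w)\le\rho(z)$, then
\[
\rho(w)\le\min\Big\{\rho(z),\ \frac{s^2}{\rho(z)|z-w|^4}\Big\}.
\]
The right-hand side has integral $2\pi s$ in $w$. By symmetry, $\iint_{\tau<s}\rho(z)\rho(w)\le4\pi sn$. Integrating this against $ds/s$ over $(0,1)$ and using $|K(z,w)|^2\le\rho(z)\rho(w)$, we get
\[
\iint|K|^2\log^+(1/\tau)\le4\pi n.
\]
Since $\int_G|K(z,w)|^2dA(w)=\rho(z)$, it follows that
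\begin{equation}\label{eq:exchange}
\iint|K(z,w)|^2\log\frac1{|z-w|}\le2\pi n+\frac12\int_G\rho\log\rho\,dA.
\end{equation}
The last integral equals $n\Ent(\mu_n)+n\log n$. Insert \eqref{eq:Z} and \eqref{eq:exchange} in \eqref{eq:gibbs} and divide by $n$. This gives
\[
n\cE(\mu_n)+\tfrac12(\Ent(\mu_n)-\log n)\le C+\frac1n\sum_{k<n}\log W_k.
\]
As $\cE\ge0$, we conclude that
\begin{equation}\label{eq:conv}
S_n\le\cF_n(\mu_n)\le C+\frac2n\sum_{k<n}\log W_k.
\end{equation}
The stated equivalence follows from \eqref{eq:growth} and Theorem~\ref{th:lower}.\qed

\subsection{Blow-ups at the boundary}\label{s:blow}
For $0<t<t_0$ define
\begin{gather*}
T_{t,x}(\zeta)=\Psi(t+ix)+t\Psi'(t+ix)(\zeta-1),\\
G_{t,x}=T_{t,x}^{-1}(G),\qquad\Xi_{t,x}(\zeta)=T_{t,x}^{-1}(\Psi(t\zeta+ix)).
\end{gather*}
The affine map $T_{t,x}$ takes $\Hm$ onto $\Pi_{\Psi(t+ix)}$. By \eqref{eq:koebe}, condition (F) is equivalent to
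\begin{equation}\label{eq:F}
|(G_{t,x}\,\triangle\,\Hm)\cap D_R|\to0\ \text{ in probability as }t\to0,\text{ for every }R.
\end{equation}

The function $\Xi_{t,x}$ is univalent in $\Hp\cap D_{t_0/t}$, omits $G_{t,x}$, and has value $1$ and derivative $1$ at $\zeta=1$. So every sequence $(t_j,x_j)$ with $t_j\to0$ has a subsequence along which $\Xi_{t_j,x_j}$ converges locally uniformly to a univalent function $\Xi$ on $\Hp$, and the indicator of $G_{t_j,x_j}$ converges weak$^*$ to some $\gamma$ with $0\le\gamma\le1$. We call $(\Xi,\gamma)$ a \emph{limit pair}. Note that $\gamma=0$ on $\Xi(\Hp)$.

If $\gamma=1_{\Hm}$, then the indicators converge in $L^1_{\rm loc}$. In this case $\Xi(\Hp)\subset\Hp$, so $\Xi$ is the identity by Schwarz's lemma.

\subsection{Proof of Theorem~\ref{th:strong}: necessity}
Clearly (i) implies (ii). Assume (ii).

\medskip\noindent\emph{Condition} (U). Let $\mu_n$ be as in \eqref{eq:conv}. That inequality and Lemma~\ref{lem:geo}(d) give $\cE(\mu_n)=O(1/n)$.

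Fix $L\in\mathbb N$ and let $G'=\{g<1/(Ln)\}$. For large $n$ this is an archipelago of capacity $ce^{1/(Ln)}$. Apply Theorem~\ref{th:lower} to $G'$. With \eqref{eq:Z}, Lemma~\ref{lem:widom} and (ii), we get
\[
\frac1n\log\frac{Z_n(G')}{Z_n(G)}\le\frac1L+o(1).
\]
Let $P_k'$ and $\mu_n'$ be the analogues of $P_k$ and $\mu_n$ for $G'$. Put $y=\mu_n/\mu_n'$ on $G'$, so that $y=0$ outside $G$. Let $Z$ be the integral in \eqref{eq:Z} with $dA$ replaced by $y\,dA$. Jensen's inequality gives
\[
\log\frac{Z}{Z_n(G)}\ge n\int\log y\,d\mu_n.
\]
On the other hand, $Z/Z_n(G')$ is the determinant of the Gram matrix of $P'_0,\dots,P'_{n-1}$ in $L^2(y\,dA)$. This matrix has trace $n\int y\,d\mu_n'=n$, so its determinant is at most $1$. Consequently,
\[
\int(\log y-1)_+\,d\mu_n\le\int(y\log y-y+1)\,d\mu_n'=\int\log y\,d\mu_n\le\frac1L+o(1).
\]
The mean value inequality gives $n\mu_n'\le1/(\pi d_{Ln}^2)$ on $G$. Hence $nd_n^2\mu_n\le C_Ly$, by Lemma~\ref{lem:geo}(c). As $L$ is arbitrary, (U) follows.

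\medskip\noindent\emph{Condition} (F). With $z=\Psi(t+ix)$, put
\[
\theta(t,x)=\frac4\pi\int_{G_{t,x}}\frac{dA(\zeta)}{|\zeta-1|^4}=\frac{4t^2|\Psi'(t+ix)|^2}{\pi}\int_G\frac{dA(w)}{|w-z|^4}.
\]
By Bessel's inequality, the last integral is at least $\sum_k|h_k'(z)|^2$. The Cauchy--Schwarz inequality gives $M_k'(t)^2\le4M_k(t)\,\bE|h_k'(z)\Psi'|^2$. So \eqref{eq:Mprime} yields $\bE|h_k'(z)\Psi'|^2\ge(k+1)^2M_k(t)$. Using \eqref{eq:M}, we find
\[
\bE\,\theta(t,\cdot)\ge4t^2\sum_{k\ge0}(k+1)e^{-2(k+1)t}\,\frac{\nu^t(\alpha^{k+1})}{W_k}.
\]
The numbers $\nu_k/W_k$ lie in $(0,1]$, and by (ii) their Ces\`aro means tend to $1$. With Lemma~\ref{lem:widom}, this shows that $\liminf_{t\to0}\bE\,\theta\ge1$.

The sets $G_{t,x}$ omit $D(1,1/4)$. So along a sequence with limit pair $(\Xi,\gamma)$,
\[
\theta\to\frac4\pi\int\frac{\gamma\,dA}{|\zeta-1|^4}\le\frac4\pi\int_{\C\setminus\Xi(\Hp)}\frac{dA}{|\zeta-1|^4}\le1.
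\]
The last step is the area theorem for the function $2/(\Xi(\frac{w+1}{w-1})-1)=w+O(1)$ in $|w|>1$. If the limit equals $1$, then $\Xi$ is a M\"obius map and $\gamma$ is the indicator of $\C\setminus\Xi(\Hp)$. It follows that $\limsup_{t\to0}\sup_x\theta\le1$, and hence that $\theta\to1$ in probability.

It remains to rule out M\"obius maps that are not affine. Let $\kappa(t,x)=|\Xi_{t,x}''(1)|$, so that $\kappa\le4$ and
\[
\kappa(t,x+ty)=|\Xi''_{t,x}/\Xi'_{t,x}|(1+iy).
\]
A M\"obius map with no pole in $\Hp$ satisfies $\int_{\mathbb R}|\Xi''/\Xi'|^2(1+iy)\,dy\le4\pi$. By compactness, for each $R$ we therefore have
\[
\int_{-R}^R\kappa(t,x+ty)^2dy\le4\pi+1
\]
whenever $t$ and $1-\theta(t,x)$ are small enough. Taking expectations gives $2R\limsup_{t\to0}\bE\kappa^2\le4\pi+1$. As $R$ is arbitrary, $\kappa\to0$ in probability. Along any sequence with $t\to0$, $\theta\to1$ and $\kappa\to0$, the only possible limit pair is $(\mathrm{id},1_{\Hm})$. This proves \eqref{eq:F}.

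\subsection{Proof of Theorem~\ref{th:strong}: sufficiency}
Assume (F) and (U). Put $t=1/n$ and omit the index $t$ from the blow-ups. Write $z_x=\Psi(t+ix)$ and $r_x=t|\Psi'(t+ix)|$. By \eqref{eq:koebe}, $r_x\to0$ uniformly.

\medskip\noindent\emph{Step 1: uniform integrability.}
Let $\mu_n$ be the densities from (U). Apply Lemma~\ref{lem:key} with $m=Ln$ and $\mu=\mu_m$. Then $\eta\le C/L$, and $nd_n^2\le C_Lmd_m^2$ on $G$. Pass from $\omega_{1/m}$ to $\omega_{1/n}$ by \eqref{eq:mono}, and let $n$, $a$ and $L$ tend to infinity in this order. We obtain
\begin{equation}\label{eq:UI}
\lim_{a\to\infty}\limsup_{n\to\infty}\int(\log|f_n|-a)_+\,d\omega_{1/n}=0.
\end{equation}
In particular, $\{f_n\}$ is a normal family. From now on, $v$ and $\varphi=v_+$ are the functions of Lemma~\ref{lem:key} for $m=n$ and $a=0$. By that lemma and (U), $\cD(\varphi)\le Cn$.

\medskip\noindent\emph{Step 2: good points.}
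We claim that there are sets $Y_n$ with $\bP(Y_n)\to1$ such that, for each fixed $R$ and uniformly for $x\in Y_n$:
\begin{itemize}
\item[(a)] $|(G_x\,\triangle\,\Hm)\cap D_R|\to0$, and $\Xi_x\to\mathrm{id}$ locally uniformly in $\Hp$;
\item[(b)] for large $n$, every point of $L_t\cap T_x(D_R)$ has the form $z_{x+ty}$ with $|y|\le R+1$.
\end{itemize}
Sets satisfying (a) exist by \eqref{eq:F} and Section~\ref{s:blow}. Let $x$ lie in such a set, and fix $\epsilon\in(0,1/2)$. For large $n$, we have
\[
ng\circ T_x=\Re\Xi_x^{-1}=\Re\zeta+o(1)\quad\text{on }\overline{D}_{R+1}\cap\{\Re\zeta\ge\epsilon\}.
\]
So a point $\zeta$ of $T_x^{-1}(L_t)\cap\overline D_{R+1}$ either has $\Re\zeta<\epsilon$, or equals $\Xi_x(1+iy)$ with $1+iy=\zeta+o(1)$.

If (b) fails at $x$, there is a point of the first kind in $D_R$. By connectedness, $T_x^{-1}(L_t)$ then contains an arc of length at least $1$ in $\overline D_{R+1}\cap\{\Re\zeta<\epsilon\}$. By (a), this arc lies within $2\epsilon$ of $G_x$. Thus the set
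\[
\{w\in L_t:\ |w-z_x|\le(R+2)r_x,\ d(w)\le2\epsilon r_x\}
\]
has length at least $r_x$. We now use Fubini's theorem and Lemma~\ref{lem:geo}(a), grouping the values of $d(z_x)$ into a geometric sequence of scales. The probability of such $x$ is at most
\[
\int_{L_t}\bE\Big[\frac1{r_x};\ |w-z_x|\le(R+2)r_x,\ r_x\ge\frac{d(w)}{2\epsilon}\Big]\,|dw|\le\int_{L_t}\frac{C_R\,t\,\epsilon}{d(w)}\,|dw|\le C_R\,\epsilon.
\]
Since $\epsilon$ is arbitrary, a diagonal argument proves the claim.

We draw three consequences. First, by (a), for $x\in Y_n$ and bounded $y$ and $\zeta$,
\begin{equation}\label{eq:shift}
T_x^{-1}T_{x+ty}(\zeta)=\Xi_x(1+iy)+\Xi_x'(1+iy)(\zeta-1)=\zeta+iy+o(1),
\end{equation}
and $r_{x+ty}/r_x\to1$.

Second, suppose that $x,x'\in Y_n$, that $r_{x'}\le r_x$, and that $T_x(D_R)$ meets $T_{x'}(D_R)$. Then $z_{x'}\in T_x(D_{2R+1})$, so (b) gives $x'=x+ty$ with $|y|\le2R+2$. Let $Q_R$ be the rectangle $(-R,0)\times(0,1)$. If $T_x(Q_R)$ meets $T_{x'}(Q_R)$, then \eqref{eq:shift} improves the bound to $|y|\le1+o(1)$. Hence, uniformly in $w\in\C$,
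\begin{equation}\label{eq:overlap}
\begin{split}
\bP\{x\in Y_n:\ w\in T_x(D_R)\}&\le C_R/n,\\
\bP\{x\in Y_n:\ w\in T_x(Q_R)\}&\le(1+o(1))/(2\pi n).
\end{split}
\end{equation}

Third, for $x\in Y_n$ and large $n$,
\begin{equation}\label{eq:local}
ng\le C_R\quad\text{and}\quad r_x/5\le\delta_n\le C_Rr_x\qquad\text{on }T_x(D_R).
\end{equation}
Indeed, $ng\circ T_x=\Re\zeta+o(1)$ for $\Re\zeta\ge1/2$. The connected set $D_R\cap\{\Re\zeta\le1/2\}$ misses $T_x^{-1}(L_t)$ by (b), so $ng\circ T_x<1$ there. Next let $w\in T_x(D_R)$. Either $d_n(w)\ge r_x$, or a nearest point of $L_t$ has the form $z_{x+ty}$ with $y$ bounded. In the second case $\delta_n(w)\ge d(z_{x+ty})\ge r_x/5$. The upper bound for $\delta_n$ follows from its Lipschitz property.

\medskip\noindent\emph{Step 3: a stationary limit.}
Consider the entire functions
\[
q_x(\zeta)=\sqrt{\frac\pi{n+1}}\;nr_x\,P_n(T_x(\zeta))\,e^{-\zeta}.
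\]
By \eqref{eq:overlap} and $\int_G|P_n|^2dA=1$,
\begin{equation}\label{eq:half}
\bE\Big[1_{Y_n}\int_{Q_R\cap G_x}|q_x|^2e^{2\Re\zeta}dA\Big]\le\frac12+o(1).
\end{equation}
By \eqref{eq:overlap} and Step~1,
\[
\bE\Big[1_{Y_n}\int_{D_R}|\nabla(\varphi\circ T_x)|^2dA\Big]\le\frac{C_R}{n}\,\cD(\varphi)\le C_R.
\]
By \eqref{eq:local}, $|\log^+|q_x|-\varphi\circ T_x|\le C_R$ on $D_R$. For $R\ge2$ we apply Poincar\'e's inequality on $D_R$ to $\varphi\circ T_x$. Its mean over $Q_1\cap G_x$, a set of area $1-o(1)$, is controlled by \eqref{eq:half}. We obtain $\bE[1_{Y_n}\int_{D_R}\log^+|q_x|\,dA]\le C_R$. By subharmonicity,
\begin{equation}\label{eq:tight}
\bE\big[1_{Y_n}\sup_{D_R}\log^+|q_x|\big]\le C_R\quad\text{for every }R\text{ and all large }n.
\end{equation}

The laws of $q_x$ are therefore tight in the space of entire functions. Start from any subsequence of the integers. Refine it so that $\alpha^{n+1}\to\chi$, $f_n\to f$ locally uniformly, and $q_x$ converges in law to a random entire function $q$. We keep the symbol $\bE$ for expectations involving $q$.

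Translation in $x$ preserves $\bP$. So \eqref{eq:shift} shows that the law of $|q(\zeta)|$ depends only on $\Re\zeta$. By (a) and \eqref{eq:tight}, the integral of $|q_x|^2$ over $Q_R\setminus G_x$ tends to zero in probability. Applying Fatou's lemma to \eqref{eq:half} and letting $R\to\infty$, we get
\begin{equation}\label{eq:limhalf}
\int_{-\infty}^0\bE|q(s)|^2\,e^{2s}\,ds\le\frac12.
\end{equation}

For real $a$ put $u_a(\zeta)=\bE(\log|q(\zeta)|-a)_+$. By Fatou's lemma, \eqref{eq:tight} passes to $q$, so $u_a$ is finite and continuous. It is subharmonic and depends only on $s=\Re\zeta$. Hence it is a convex function of $s$.

For fixed $s\ge1$ and $x\in Y_n$, the definitions and (a) give
\[
|f_n(\Psi(st+ix))|=(1+o(1))\,|q_x(s+o(1))|.
\]
By \eqref{eq:mono} and \eqref{eq:UI}, the functions $\log^+|f_n|$ are uniformly integrable with respect to $\omega_{s/n}$. Therefore
\[
u_a(s)=\lim_n\int(\log|f_n|-a)_+\,d\omega_{s/n},\qquad s\ge1.
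\]
By \eqref{eq:mono}, $u_a$ is nonincreasing on $[1,\infty)$. By convexity, it is nonincreasing on all of $\mathbb R$. One more use of \eqref{eq:mono} yields
\[
u_a(s)\ge\int(\log|f|-a)_+\,d\omega_\tau\qquad\text{for all }s\in\mathbb R,\ \tau>0.
\]
Now integrate in $a$, using the identity $y^2=\int_{\mathbb R}4e^{2a}(\log y-a)_+\,da$. This gives $\bE|q(s)|^2\ge\|f\|^2$ for every $s$. By \eqref{eq:limhalf},
\begin{equation}\label{eq:norm}
\|f\|\le1.
\end{equation}

\medskip\noindent\emph{Step 4: identification of the limit.}
Let $F$ be any function of character $\beta\chi^{-1}$. Then $FF_\chi\Phi'/(B\Phi)$ is single-valued and analytic in $\Omega$. For small $\tau$, the residue theorem gives
\[
\frac{F(\infty)}{B(\infty)}=\frac1{2\pi i}\int_{L_\tau}\frac{FF_\chi\Phi'}{B\Phi}\,dz=\int\frac{FF_\chi}{B}\,d\omega_\tau.
\]
Since $|B|\to1$ at $\Gamma$, we obtain
\begin{equation}\label{eq:dual}
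|F(\infty)|\le B(\infty)\sqrt{\nu(\chi)}\,\|F\|.
\end{equation}
The function $f$ has character $\beta\chi^{-1}$. By Theorem~\ref{th:lower} and Lemma~\ref{lem:widom},
\[
f(\infty)=B(\infty)\lim\sqrt{W_n}\ge B(\infty)\sqrt{\nu(\chi)}.
\]
In view of \eqref{eq:norm}, $\|f\|=1$ and equality holds in \eqref{eq:dual} for $F=f$. So $W_n\to\nu(\chi)$ along the subsequence. Moreover, $f$ maximizes $|F(\infty)|/\|F\|$ in its class, which means that $f=F_{\beta\chi^{-1}}/\sqrt{\nu(\beta\chi^{-1})}$. The initial subsequence was arbitrary, so Lemma~\ref{lem:widom} gives (i) and \eqref{eq:strong}.\qed

\subsection{The case studies}

\begin{proof}[Proof of Proposition~\ref{pro:suff}]
Suppose first that $\Gamma$ is rectifiable. By the theorem of F.~and M.~Riesz, for almost every $x$ the following hold: $\Psi'$ has a finite nonzero nontangential limit at $ix$, and $\Gamma$ has a tangent at $\Psi(ix)$. For such $x$, as $t\to0$, we have $\Xi_{t,x}\to\mathrm{id}$, and $G_{t,x}$ converges in $L^1_{\rm loc}$ to a half-plane whose boundary passes through $0$. This half-plane is disjoint from $\Hp$, so it is $\Hm$. Thus \eqref{eq:F} holds.

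Now assume \eqref{eq:thick}, and let $t=1/n<t_0$. For $z\in L_t$ put
\[
\Delta_z=D(z,2d(z)),\qquad\sigma(z)=\log\frac{|\Delta_z|}{|G\cap\Delta_z|}.
\]
Applying \eqref{eq:thick} at a boundary point nearest to $z$ gives $\sigma(z)\le C+q\log^+(1/\dist(z,Z))$. Beurling's theorem gives $\omega_t(D(w,r))\le C\sqrt r$ for all $w$ and $r$. Hence
\begin{equation}\label{eq:third}
\int(1+\sigma)^3\,d\omega_t\le C.
\end{equation}
Let $\mu^z$ and $\pi^z$ be the normalized area measures on $G\cap\Delta_z$ and on $D(z,d(z))$, respectively. Put $\mu=\int\mu^z\,d\omega_t(z)$ and $\tilde\omega=\int\pi^z\,d\omega_t(z)$. We show that the densities $\mu$ satisfy (U).

\emph{Entropy.} For $w\in G$ put $k(w,z)=nd_n(w)^21_{\Delta_z}(w)/|\Delta_z|$. Then
\[
nd_n(w)^2\mu(w)=\int k(w,z)e^{\sigma(z)}\,d\omega_t(z).
\]
If $w\in\Delta_z$, then $d(z)\ge d_n(w)/2$. Summing Lemma~\ref{lem:geo}(a) over scales gives $\int k(w,z)\,d\omega_t(z)\le C_0$, with $C_0$ independent of $w$ and $n$. Apply Jensen's inequality to the convex function $y(\log y-a)_+$, which vanishes at $0$. Then divide by $nd_n(w)^2$ and integrate in $w$. The result is
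\[
\int\big(\log(nd_n^2\mu)-a\big)_+\,d\mu\le\int(\sigma+\log C_0-a)_+\,d\omega_t.
\]
By \eqref{eq:third}, the right-hand side tends to zero as $a\to\infty$, uniformly in $n$.

\emph{Energy.} Superharmonicity of the logarithmic kernel gives $I(\tilde\omega)\le I(\omega_t)=V-t$. The mean value property gives $\int g\,d\tilde\omega=t$. Hence $I(\tilde\omega-\omega_0)\le t$, and it suffices to prove $I(\mu-\tilde\omega)\le Ct$. Put
\[
X_z(u)=1_{\Delta_z}(u)\int\frac{d\mu^z(w)}{|u-w|},\qquad X=\int X_z\,d\omega_t(z).
\]
For $\psi\in C^1$ and $w\in\Delta_z$, the potential form of Poincar\'e's inequality \cite[Lemma~7.16]{GT} states that
\[
\Big|\psi(w)-\int\psi\,d\pi^z\Big|\le C\int_{\Delta_z}\frac{|\nabla\psi(u)|}{|u-w|}\,dA(u).
\]
Thus $|\int\psi\,d(\mu-\tilde\omega)|\le C\int|\nabla\psi|X\,dA$. Taking for $\psi$ the potential of $\mu-\tilde\omega$, we get $I(\mu-\tilde\omega)\le C\int X^2dA$.

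Among sets of given area, the integral of a decreasing radial function is largest on a centered disk. This gives the two upper bounds in
\[
\frac1{4d(z)}\le X_z\le\frac{e^{\sigma(z)/2}}{d(z)}\ \text{ on }\Delta_z,\qquad
\int X_z^2\,dA\le C\iint\log\frac{8d(z)}{|w-w'|}\,d\mu^zd\mu^z\le C(1+\sigma(z)).
\]
Fix $u\in\C$ and $s>0$. Consider the points $z\in L_t$ with $u\in\Delta_z$, and put $y=sd(z)$. Those with $y\ge1$ and $X_z(u)\le s/(1+\log y)^2$ contribute at most $Cts$ to $X(u)$, by Lemma~\ref{lem:geo}(a). If $y<1$, then $X_z(u)\ge s/4$. In the remaining case $e^{\sigma/2}>y/(1+\log y)^2$, so that $1+\log y\le C(1+\sigma)$. In both of these cases $s\le C(1+\sigma)^2X_z(u)$. Therefore
\[
X(u)\le Cts+\frac Cs\int(1+\sigma)^2X_z(u)^2\,d\omega_t(z).
\]
Optimize in $s$, square, and integrate in $u$. By \eqref{eq:third},
\[
\int X^2dA\le Ct\int(1+\sigma)^3d\omega_t\le Ct.\qedhere
\]
\end{proof}

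\begin{proof}[Proof of Proposition~\ref{pro:cusp}]
By Beurling's theorem, there is $\epsilon>0$ such that, for small $r$, the harmonic measure of $\Gamma\cap D_r$ in $\Omega$ is at least $1/2$ throughout $\Omega\cap D_{\epsilon r}$. We have $G\subset D(1,1)$, and $0\in\partial D(1,1)$. The maximum principle outside this disk gives $\omega_0(D_r)\ge r/C$.

Let $r=n^{-1/4}$ with $n$ large, and let $\mu$ be a density with $\cF_n^+(\mu)\le n^{1/4}$. Apply \eqref{eq:CS} to a cutoff function with $\cD(\varphi)\le C$ that equals $1$ on $D_r$ and vanishes outside $D_{2r}$. For $E=G\cap D_{2r}$ we get
\[
\mu(E)\ge r/C-Cn^{-3/8}\ge r/(2C).
\]
Since $|E|\le e^{-\sqrt n/4}$, Jensen's inequality and Lemma~\ref{lem:geo}(c) give
\[
\cF_n^+(\mu)\ge\int_E\log(nd_n^2\mu)\,d\mu\ge\mu(E)\log\frac{n^{-C}\mu(E)}{|E|}\ge\frac{n^{1/4}}{C}.
\]
So $\cF_n^+(\mu)\ge n^{1/4}/C$ for every density. By Lemma~\ref{lem:geo}(d), $S_n\ge n^{1/4}/C$ for large $n$. The second inequality in \eqref{eq:growth} completes the proof.
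\end{proof}

\end{document}
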